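\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{thm}[df]{Theorem}
\newtheorem{lem}[df]{Lemma}
\newtheorem{cor}[df]{Corollary}
\newtheorem{rem}[df]{Remark}
\newtheorem*{thm*}{Theorem}

\newcommand{\vl}{\vec{\lambda}}
\newcommand{\vm}{\vec{\mu}}
\newcommand{\vu}{\vec{u}}
\newcommand{\vv}{\vec{v}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\PN}{P^{(N)}}
\newcommand{\Det}{\mathrm{det}}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\braket}[2]{\langle #1|#2\rangle}
\newcommand{\no}[1]{{:}\,#1\,{:}}

\title{\bf A Short Proof of the Kac Determinant Formula\\ for the Level $N$ Representation of the\\ Ding-Iohara-Miki Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

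\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Ohkubo's formula for the Kac determinant of the algebra $\cA(N)$ attached to the level $N$ representation of the Ding-Iohara-Miki algebra, including its exact prefactor. It suffices to treat $t=q^{\beta}$ with $\beta$ a large integer. For these values, Fourier coefficients of a screening current can be composed as intertwiners, and the composites are nonzero by positivity. The composites of degree zero show that the determinant is symmetric in the highest weight, and those of positive degree give its linear factors with their multiplicities. The proof uses no deformed $W$-algebra, Verma modules, multivalued integrals or Macdonald functions.
\end{abstract}

\section{Introduction}

\noindent{\bf\Large 1.1.}
The Ding-Iohara-Miki algebra \cite{DI,Miki} acts on a tensor product $\cF_{\vu}$ of $N$ Fock spaces, depending on parameters $q$, $t$ and $\vu=(u_1,\dots,u_N)$. This action gives rise to currents $X^{(1)}(z),\dots,X^{(N)}(z)$, whose modes generate an algebra $\cA(N)$. Ordered products of the modes, applied to the vacuum, give vectors $\ket{X_{\vl}}$ and dual vectors $\bra{X_{\vl}}$ labelled by $N$-tuples of partitions. In their work on the five-dimensional AGT correspondence, Awata, Feigin, Hoshino, Kanai, Shiraishi and Yanagida conjectured that these vectors form bases \cite[Conjecture 3.4]{AFHKSY}. Ohkubo settled the conjecture by the following formula, which is the first main theorem of the thesis \cite{O1} (see also \cite{O2}).

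\begin{thm*}
\begin{align*}
\det\bigl(\braket{X_{\vl}}{X_{\vm}}\bigr)_{\vl,\vm\vdash n}
={}&\prod_{\vl\vdash n}\prod_{k=1}^N b_{\lambda^{(k)}}(q)\,b'_{\lambda^{(k)}}(t^{-1})\\
&\times\prod_{\substack{r,s\ge1\\ rs\le n}}
\Bigl((u_1\cdots u_N)^2\prod_{i<j}(u_i-q^st^{-r}u_j)(u_i-q^{-r}t^su_j)\Bigr)^{\PN(n-rs)}.
\end{align*}
\end{thm*}

\noindent The symbols are explained under Notations below. The purpose of this paper is to prove this formula in a simpler way.

\vspace{1em}
\noindent{\bf\Large 1.2.}
The proof in \cite{O1,O2} follows the treatment of the deformed Virasoro and $W$-algebras by Bouwknegt and Pilch \cite{BP1,BP2}. It finds the linear factors in three steps.
\begin{enumerate}
\item[(a)] A change of bosons splits $\cA(N)$ into the deformed $W_N$-algebra and a Heisenberg algebra \cite{FHSSY}.
\item[(b)] Singular vectors are written as multiple integrals of screening currents \cite{SKAO,AKOS}, and their descendants are counted. For generic $q,t$ the integrand is multivalued. One needs a suitable cycle, the nonvanishing of the integral, and the linear independence of the descendants. In \cite{AKOS} the integrals are related to Macdonald polynomials. Fukuda, Ohkubo and Shiraishi returned to the proof in an appendix of \cite{FOS} in order to specify the cycles.
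\item[(c)] The remaining factors come from the Weyl group invariance of the highest weight. This presupposes that the Gram matrix depends only on the eigenvalues of the zero modes, and so rests on the relations and Verma modules of the deformed $W_N$-algebra (see \cite{AKOS,Negut}).
\end{enumerate}
We know of no proof of the formula that avoids these steps.

\vspace{1em}
\noindent{\bf\Large 1.3.}
We keep the classical plan of finding enough factors and then comparing leading terms, but replace (a)--(c) with one construction on a polynomial ring. Both sides of the formula are Laurent polynomials in $q$ and $t$, so we may take $0<q<1$ and $t=q^\beta$ with an integer $\beta>n$. For $r\ge1$ and $s\ge0$, an ordinary product of $r$ Fourier coefficients of a screening current is then an intertwiner $\Sigma_{r,s}$ of degree $rs$. It does not kill the vacuum, because a nonzero nonnegative trigonometric polynomial has positive mean. We use it twice.
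\begin{itemize}
\item The maps $\Sigma_{r,0}$ exchange $u_i$ and $u_{i+1}$ on infinitely many hyperplanes. Hence every entry of the Gram matrix is symmetric in $\vu$.
\item For $s\ge1$, the image of $\Sigma_{r,s}$ is killed by all $\bra{X_{\vl}}$. The formula at level $n-rs$ shows that $\Sigma_{r,s}$ is injective on that level, which gives the exponent $\PN(n-rs)$.
\end{itemize}
In particular, no relation among the generators of $\cA(N)$ is needed.

Every ingredient is proved below, but several are not new. The screening current is due to \cite{AKOS,FF}. We use it without zero modes, as in \cite{FOS}, and Lemma \ref{lem:mode} is the standard commutator computation of \cite{AKOS}, read for a single mode. The weight in Lemma \ref{lem:product} is Macdonald's \cite[Chap.\ VI, \S9]{Mac}. Lemma \ref{lem:leading} is a condensed form of the leading term computation in \cite{BP1,O1}. Deriving Kac determinants from intertwiners between Fock modules, and specializing to an integer coupling, are ideas from the Virasoro literature; see \cite{Thorn,TK,Frenkel,IK}. The connection between screening operators and the reflection of the highest weight is familiar in Liouville theory; see for example \cite[Section 2]{LV}. What we add is that, at integer $\beta$, one family of operators supplies the symmetry, the zeros and their multiplicities, without any structure theory of the algebra.

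\vspace{1em}
\noindent{\bf\Large 1.4.}
Section \ref{sec:algebra} recalls the definition of $\cA(N)$ and writes its generators as differential operators. Section \ref{sec:kac} states the theorem and proves it.

\section*{Notations}

$\mathbb{N}$ is the set of positive integers, and $\delta(x)=\sum_{m\in\mathbb{Z}}x^m$. The parameters $q$ and $t$ are nonzero complex numbers, neither a root of unity. We put $p=q/t$, fix a square root $p^{1/2}$, and set
\[
\kappa_m=(1-q^m)(t^{-m}-1)\qquad(m\in\mathbb{N}).
\]
A partition $\lambda$ has size $|\lambda|$, length $\ell(\lambda)$, and $m_s(\lambda)$ parts equal to $s$. We put
\[
b_\lambda(q)=\prod_{s\ge1}\prod_{r=1}^{m_s(\lambda)}(1-q^r),\qquad
b'_\lambda(q)=\prod_{s\ge1}\prod_{r=1}^{m_s(\lambda)}(q^r-1),\qquad
z_\lambda=\prod_{s\ge1}s^{m_s(\lambda)}m_s(\lambda)!.
\]
For an $N$-tuple of partitions $\vl=(\lambda^{(1)},\dots,\lambda^{(N)})$, we write $\vl\vdash n$ if $\sum_k|\lambda^{(k)}|=n$. The number of such tuples is $\PN(n)$. Sums and products over $rs\le n$ run over $r,s\in\mathbb{N}$.

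\section{The algebra $\cA(N)$}\label{sec:algebra}

\subsection{Generators and PBW type vectors}

We use the conventions of \cite{O1}. The Fock module $\cF_{\vu}$ is generated from a vacuum $\ket{\vu}$ by bosons $a^{(i)}_m$ ($1\le i\le N$, $m\ne0$) with
\[
[a^{(i)}_m,a^{(j)}_l]=m\frac{1-q^{|m|}}{1-t^{|m|}}\,\delta_{i,j}\,\delta_{m+l,0}.
\]
For $m>0$ we have $a^{(i)}_m\ket{\vu}=0$ and $\bra{\vu}a^{(i)}_{-m}=0$, and the pairing is normalized by $\braket{\vu}{\vu}=1$.

\begin{df}
Put
\begin{align*}
\eta^{(i)}(z)&=\exp\Bigl(\sum_{m\ge1}\frac{1-t^{-m}}{m}a^{(i)}_{-m}z^m\Bigr)
\exp\Bigl(-\sum_{m\ge1}\frac{1-t^{m}}{m}a^{(i)}_{m}z^{-m}\Bigr),\\
\varphi^{(i)}(z)&=\exp\Bigl(\sum_{m\ge1}\frac{(1-t^{-m})(1-p^{-m})}{m}a^{(i)}_{-m}z^m\Bigr),\\
V_i(z)&=\prod_{j<i}\varphi^{(j)}(p^{-(j-1)/2}z)\cdot\eta^{(i)}(p^{-(i-1)/2}z).
\end{align*}
The algebra $\cA(N)$ is generated by the modes of the currents
\begin{equation}\label{eq:X}
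X^{(k)}(z)=\sum_{m\in\mathbb{Z}}X^{(k)}_mz^{-m}
=\sum_{j_1<\dots<j_k}u_{j_1}\cdots u_{j_k}\,\no{V_{j_1}(z)V_{j_2}(pz)\cdots V_{j_k}(p^{k-1}z)}
\end{equation}
for $1\le k\le N$, where the colons denote normal ordering.
\end{df}

\begin{df}\label{df:PBW}
The PBW type vectors are $\ket{X_{\vl}}=X_{-\vl}\ket{\vu}$ and $\bra{X_{\vl}}=\bra{\vu}X_{\vl}$, where
\begin{align*}
X_{-\vl}&=X^{(1)}_{-\lambda^{(1)}_1}X^{(1)}_{-\lambda^{(1)}_2}\cdots X^{(N)}_{-\lambda^{(N)}_1}X^{(N)}_{-\lambda^{(N)}_2}\cdots,\\
X_{\vl}&=\cdots X^{(N)}_{\lambda^{(N)}_2}X^{(N)}_{\lambda^{(N)}_1}\cdots X^{(1)}_{\lambda^{(1)}_2}X^{(1)}_{\lambda^{(1)}_1}.
\end{align*}
\end{df}

\subsection{Realization on a polynomial ring}

For $m\ge1$ set $x_{i,m}=(1-t^{-m})p^{-(i-1)m/2}a^{(i)}_{-m}$ and $\partial_{i,m}=\partial/\partial x_{i,m}$. We identify all the spaces $\cF_{\vu}$ with the polynomial ring $\cF=\mathbb{C}[x_{i,m}]$, graded by $\deg x_{i,m}=m$. Then $\ket{\vu}=1$, and $\bra{\vu}$ takes the constant term. The part $\cF_n$ of degree $n$ has dimension $\PN(n)$, and $X^{(k)}_m$ lowers the degree by $m$. We write $X^{(k)}(z;\vu)$ and $X_{\vl}(\vu)$ when the parameter matters.

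Suppose that, for each $m$, $y_m$ is a linear combination of the $x_{i,m}$ and $d_m$ is a linear combination of the $\partial_{i,m}$. Define
\[
V[y,d](z)=\exp\Bigl(\sum_{m\ge1}\frac{y_m}{m}z^m\Bigr)\exp\Bigl(\sum_{m\ge1}d_mz^{-m}\Bigr).
\]
Its matrix elements are Laurent polynomials in $z$. The second exponential is a translation of the variables, so
\begin{equation}\label{eq:wick}
V[y,d](z)\,V[y',d'](w)=\exp\Bigl(\sum_{m\ge1}\frac{d_m(y'_m)}{m}\frac{w^m}{z^m}\Bigr)\,\no{V[y,d](z)V[y',d'](w)}.
\end{equation}
We call the scalar series in \eqref{eq:wick} the contraction. In this notation
\begin{equation}\label{eq:V}
V_i=V[h_i,\kappa\partial_i],\qquad
h_{i,m}=x_{i,m}+(1-p^{-m})\sum_{j<i}x_{j,m},\qquad
(\kappa\partial_i)_m=\kappa_m\partial_{i,m}.
\end{equation}
It follows that $\braket{X_{\vl}}{X_{\vm}}\in\mathbb{Q}[q^{\pm1},t^{\pm1},u_1,\dots,u_N]$.

\section{Kac determinant of the algebra $\cA(N)$}\label{sec:kac}

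\subsection{The determinant formula}

\begin{thm}[Ohkubo \cite{O1,O2}]\label{thm:kac}
For $N\ge1$ and $n\ge0$, the determinant $\Det_n=\det(\braket{X_{\vl}}{X_{\vm}})_{\vl,\vm\vdash n}$ is
\begin{align}
\Det_n={}&\prod_{\vl\vdash n}\prod_{k=1}^N b_{\lambda^{(k)}}(q)\,b'_{\lambda^{(k)}}(t^{-1})\label{eq:kac}\\
&\times\prod_{rs\le n}
\Bigl((u_1\cdots u_N)^2\prod_{1\le i<j\le N}(u_i-q^st^{-r}u_j)(u_i-q^{-r}t^su_j)\Bigr)^{\PN(n-rs)}.\nonumber
\end{align}
\end{thm}

\begin{cor}
The families $\ket{X_{\vl}}$ and $\bra{X_{\vl}}$ are both bases, of $\cF_{\vu}$ and of its graded dual, if and only if $u_1\cdots u_N\ne0$ and $u_i\ne q^st^{-r}u_j$ for all $i\ne j$ and $r,s\in\mathbb{N}$.
\end{cor}

We first rewrite \eqref{eq:kac}. Fix $k$. Deleting $r$ parts equal to $s$ from $\lambda^{(k)}$ shows that exactly $\PN(n-rs)$ tuples $\vl\vdash n$ have $m_s(\lambda^{(k)})\ge r$. Hence, for any function $f$ (cf.\ \cite[Lemma 3.2]{BP1}),
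\begin{equation}\label{eq:count}
\prod_{\vl\vdash n}\prod_{s\ge1}\prod_{r=1}^{m_s(\lambda^{(k)})}f(r,s)
=\prod_{rs\le n}f(r,s)^{\PN(n-rs)}
=\prod_{rs\le n}f(s,r)^{\PN(n-rs)}.
\end{equation}
Likewise $\sum_{\vl\vdash n}\ell(\lambda^{(k)})$ equals $\ell_n:=\sum_{rs\le n}\PN(n-rs)$. Thus \eqref{eq:kac} is equivalent to
\begin{equation}\label{eq:goal}
\Det_n=C_n\,(u_1\cdots u_N)^{2\ell_n}\,\Pi_n,
\end{equation}
where
\[
C_n=\prod_{rs\le n}\kappa_r^{N\PN(n-rs)},\qquad
\Pi_n=\prod_{rs\le n}\prod_{i<j}\bigl((u_i-q^st^{-r}u_j)(u_i-q^{-s}t^ru_j)\bigr)^{\PN(n-rs)}.
\]
The polynomial $\Pi_n$ is symmetric in $\vu$, since $(u_i-cu_j)(u_i-c^{-1}u_j)$ is symmetric in $u_i$ and $u_j$.

\subsection{Intertwiners}

Fix $i$ with $1\le i<N$. Define the screening current $S(w)=\sum_{l\in\mathbb{Z}}S_lw^l=V[\alpha,\epsilon](w)$ by
\[
\alpha_m=\frac{t^mx_{i,m}-q^mx_{i+1,m}}{1-q^m},\qquad
\epsilon_m=(1-t^{-m})(\partial_{i,m}-\partial_{i+1,m}).
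\]
The operator $S_l$ raises the degree by $l$. Let $\tau\vv$ be obtained from $\vv$ by replacing $(v_i,v_{i+1})$ with $(t^{-1}v_i,tv_{i+1})$.

\begin{lem}\label{lem:mode}
Let $l\in\mathbb{Z}$, $v_i=q^ltv_{i+1}$ and $\vu=\tau\vv$. Then $X^{(k)}(z;\vu)S_l=S_lX^{(k)}(z;\vv)$ for all $k$.
\end{lem}

\begin{proof}
Put $\zeta=w/z$. By \eqref{eq:wick} and \eqref{eq:V}, the contractions are as follows, expanded in $\zeta$ in the first row and in $\zeta^{-1}$ in the second:
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|ccc}
 & j=i & j=i+1 & \text{other } j\\ \hline
V_j(z)S(w) & \dfrac{1-t\zeta}{1-\zeta} & \dfrac{1-p\zeta}{1-q\zeta} & 1\\
S(w)V_j(z) & \dfrac{1-(t\zeta)^{-1}}{1-\zeta^{-1}} & \dfrac{1-(p\zeta)^{-1}}{1-(q\zeta)^{-1}} & 1
\end{array}
\]
Since $v_i=tu_i$ and $u_{i+1}=tv_{i+1}$, this gives
\begin{equation}\label{eq:comm}
\begin{aligned}
u_iV_i(z)S(w)-v_iS(w)V_i(z)&=(1-t)\,u_i\,\delta(\zeta)\,\no{V_i(z)S(z)},\\
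u_{i+1}V_{i+1}(z)S(w)-v_{i+1}S(w)V_{i+1}(z)&=-(1-t)\,v_{i+1}\,\delta(q\zeta)\,\no{V_{i+1}(z)S(z/q)}.
\end{aligned}
\end{equation}
The two normally ordered products are equal, because
\[
(1-q^{-m})\alpha_m=x_{i+1,m}-p^{-m}x_{i,m}=h_{i+1,m}-h_{i,m},\qquad
(q^m-1)\epsilon_m=\kappa_m(\partial_{i,m}-\partial_{i+1,m}).
\]
So in the sum of the two lines of \eqref{eq:comm}, the coefficient of $w^l$ has the factor $u_i-q^lv_{i+1}$, which is zero.

Now sort the terms of \eqref{eq:X} according to which of $V_i$ and $V_{i+1}$ they contain. A term containing neither commutes with $S(w)$. So does a term containing both: they occur as $\no{V_i(z')V_{i+1}(pz')}$, and by the table their contractions with $S(w)$ cancel in either order. In these two cases the coefficient of the term is the same for $\vu$ and $\vv$. The remaining terms come in pairs, which differ only by the replacement of $u_iV_i(z')$ with $u_{i+1}V_{i+1}(z')$, at the same argument $z'$. The other factors of such a pair have contraction $1$ with $S(w)$. The cancellation above therefore applies to each pair.
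\end{proof}

\begin{lem}\label{lem:product}
Let $0<q<1$ and $t=q^\beta$ with $\beta\in\mathbb{N}$. For integers $r\ge1$ and $s\ge0$, put
\[
\Sigma_{r,s}=S_{l_1}S_{l_2}\cdots S_{l_r},\qquad l_b=s+\beta(2b-r-1).
\]
Then $\Sigma_{r,s}$ raises the degree by $rs$, and $\Sigma_{r,s}1\ne0$. If $v_i=q^st^rv_{i+1}$ and $\vu=\tau^r\vv$, then
\begin{equation}\label{eq:intertwine}
X^{(k)}(z;\vu)\,\Sigma_{r,s}=\Sigma_{r,s}\,X^{(k)}(z;\vv)\qquad(1\le k\le N).
\end{equation}
\end{lem}

\begin{proof}
We have $\sum_bl_b=rs$. The $i$-th entry of $\tau^{r-b}\vv$ is $q^st^{2b-r}=q^{l_b}t$ times its $(i+1)$-th entry. So Lemma \ref{lem:mode} applies to $S_{l_r},\dots,S_{l_1}$ in turn, and \eqref{eq:intertwine} follows.

It remains to show that $\Sigma_{r,s}1\ne0$. As $t=q^\beta$,
\[
\epsilon_m(\alpha_m)=-\frac{1-t^m}{1-q^m}(1+p^m)=-\sum_{j=0}^{\beta-1}(q^{jm}+q^{-jm}).
\]
Write $\mathsf{p}_m=w_1^m+\dots+w_r^m$. By \eqref{eq:wick},
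\[
S(w_1)\cdots S(w_r)1=\prod_{a<b}\prod_{j=0}^{\beta-1}\Bigl(1-q^j\frac{w_b}{w_a}\Bigr)\Bigl(1-q^{-j}\frac{w_b}{w_a}\Bigr)\cdot\exp\Bigl(\sum_{m\ge1}\frac{\alpha_m\mathsf{p}_m}{m}\Bigr).
\]
For $|\zeta|=1$ we have $1-q^{-j}\zeta=-q^{-j}\zeta\,\overline{(1-q^j\zeta)}$. Moreover $\prod_{a<b}(w_b/w_a)^\beta=\prod_bw_b^{l_b-s}$. On the torus $|w_1|=\dots=|w_r|=1$, the Laurent polynomial in front of the exponential therefore equals $c\,\Delta\prod_bw_b^{l_b-s}$, where $c$ is a nonzero constant and
\[
\Delta=\prod_{a<b}\prod_{j=0}^{\beta-1}|1-q^jw_b/w_a|^2 .
\]
Let $\int$ denote the mean over the torus. Taking the coefficient of $\prod_bw_b^{l_b}$, we get
\[
\Sigma_{r,s}1=c\sum_{|\mu|=rs}\frac{\alpha_\mu}{z_\mu}\int\frac{\mathsf{p}_\mu}{(w_1\cdots w_r)^s}\,\Delta,
\]
where $\alpha_\mu=\prod_a\alpha_{\mu_a}$ and $\mathsf{p}_\mu=\prod_a\mathsf{p}_{\mu_a}$. The $\alpha_\mu$ are linearly independent, so $\Sigma_{r,s}1=0$ would force all these means to vanish. The symmetric polynomial $(w_1\cdots w_r)^s$ is a linear combination of the $\mathsf{p}_\mu$ with $|\mu|=rs$, so we would have $\int\Delta=0$. This is impossible, as $\Delta>0$ almost everywhere.
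\end{proof}

\subsection{The leading term}

Monomials in $\vu$ are ordered lexicographically, with $u_1>\dots>u_N$.

\begin{lem}\label{lem:leading}
$\Det_n$ is homogeneous in $\vu$, with leading term $C_n\prod_{k=1}^N(u_1\cdots u_k)^{2\ell_n}$.
\end{lem}

\begin{proof}
The current $X^{(k)}(z)$ is homogeneous of degree $k$ in $\vu$. Its leading term is $u_1\cdots u_kL^{(k)}(z)$, where
\[
L^{(k)}(z)=\no{V_1(z)\cdots V_k(p^{k-1}z)}=\Bigl(\sum_{m\ge0}A^{(k)}_mz^m\Bigr)\Bigl(\sum_{m\ge0}B^{(k)}_mz^{-m}\Bigr).
\]
Here the two factors are the creation and annihilation exponentials. Since $\sum_{\vl\vdash n}\ell(\lambda^{(k)})=\ell_n$, it suffices to prove $\det(\braket{L_{\vl}}{L_{\vm}})=C_n$, where $L$ replaces $X$ in Definition \ref{df:PBW}.

Put $A_{\vl}=\prod_{k,a}A^{(k)}_{\lambda^{(k)}_a}$, and define $B_{\vl}$, $x_{\vl}$ and $\partial_{\vl}$ in the same way. By \eqref{eq:wick}, $L^{(k_1)}(z_1)L^{(k_2)}(z_2)\cdots1$ is the product of the creation exponentials times a power series in the $z_b/z_a$ ($a<b$) with constant term $1$. Hence $\ket{L_{\vl}}-A_{\vl}$ is a linear combination of products $A_{\vm}$, where $\vm$ arises by moving boxes from later to earlier rows in the list $\lambda^{(1)}_1,\lambda^{(1)}_2,\dots,\lambda^{(2)}_1,\dots$ and then sorting each component. If some box changes component, $(|\lambda^{(1)}|,\dots,|\lambda^{(N)}|)$ increases lexicographically. Otherwise every component weakly increases in dominance order, and at least one increases strictly. So the transition from the $\ket{L_{\vl}}$ to the $A_{\vl}$ is unitriangular. The same argument applies to $\bra{L_{\vl}}$ and $\bra{\vu}B_{\vl}$.

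Next, order the variables $x_{k,m}$ first by $m$ and then by $k$, and order the $\partial_{k,m}$ likewise. By \eqref{eq:V},
\[
A^{(k)}_m=\frac{p^{(k-1)m}}{m}\,x_{k,m}+\cdots,\qquad
B^{(k)}_m=\kappa_mp^{-(k-1)m}\,\partial_{k,m}+\cdots,
\]
where the omitted terms are polynomials in earlier variables. So the transitions from $A_{\vl}$ to $x_{\vl}$ and from $B_{\vl}$ to $\partial_{\vl}$ are triangular. Finally, $\partial_{\vl}\,x_{\vm}=\delta_{\vl,\vm}\prod_{k,s}m_s(\lambda^{(k)})!$ for $\vl,\vm\vdash n$. Multiplying the diagonal entries and using \eqref{eq:count}, we obtain
\[
\det(\braket{L_{\vl}}{L_{\vm}})=\prod_{k=1}^N\prod_{\vl\vdash n}\prod_{s\ge1}\prod_{r=1}^{m_s(\lambda^{(k)})}\frac{r\kappa_s}{s}=C_n.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:kac}}

For $N=1$, Lemma \ref{lem:leading} is already \eqref{eq:goal}, so let $N\ge2$. Both sides of \eqref{eq:goal} are Laurent polynomials in $q$ and $t$, and a Laurent polynomial that vanishes at $(q,q^\beta)$ for all $0<q<1$ and all integers $\beta>n$ is zero. We may therefore fix $0<q<1$, $\beta\in\mathbb{N}$ and $t=q^\beta$, and prove \eqref{eq:goal} for $n<\beta$. We use induction on $n$. For $n=0$ both sides are $1$.

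\medskip
\noindent{\bf Symmetry.}
Fix $i<N$ and $\vl,\vm\vdash n$, and write $G(\vu)=\braket{X_{\vl}}{X_{\vm}}$. If $v_i=t^rv_{i+1}$, then $\vu=\tau^r\vv$ is $\vv$ with its entries $v_i$ and $v_{i+1}$ exchanged. By Lemma \ref{lem:product}, $c=\Sigma_{r,0}1$ is a nonzero constant, and
\[
c\,G(\vu)=X_{\vl}(\vu)X_{-\vm}(\vu)\Sigma_{r,0}1=\Sigma_{r,0}X_{\vl}(\vv)X_{-\vm}(\vv)1=c\,G(\vv).
\]
Thus the polynomial $G$ is invariant under this exchange on each of the infinitely many hyperplanes $v_i=t^rv_{i+1}$ ($r\in\mathbb{N}$), and hence everywhere. As $i$ is arbitrary, $\Det_n$ is symmetric in $\vu$.

\medskip
\noindent{\bf Linear factors.}
Take $i=1$ and $r,s\in\mathbb{N}$ with $rs\le n$, and put $n'=n-rs$. By induction, $\Det_{n'}(\vv)$ does not vanish identically on the hyperplane $v_1=q^st^rv_2$. Indeed, otherwise $r\beta+s=\pm(r'\beta-s')$ for some $r',s'\in\mathbb{N}$ with $r's'\le n'$. The minus sign is excluded by $s'<\beta$, and the plus sign by $0<s+s'\le n<\beta$.

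Choose $\vv$ on this hyperplane with $\Det_{n'}(\vv)\ne0$, and put $\vu=\tau^r\vv$. Then $\Sigma_{r,s}$ is injective on $\cF_{n'}$. For if $0\ne f\in\cF_{n'}$, then $X_{\vm}(\vv)f$ is a nonzero constant for some $\vm\vdash n'$, and so
\[
X_{\vm}(\vu)\Sigma_{r,s}f=\Sigma_{r,s}X_{\vm}(\vv)f\ne0.
\]
On the other hand, for $\vl\vdash n$ we have $X_{\vl}(\vu)\Sigma_{r,s}f=\Sigma_{r,s}X_{\vl}(\vv)f=0$, because $n>n'$. So all the $\bra{X_{\vl}}$ vanish on a subspace of $\cF_n$ of dimension $\PN(n')$, and the Gram matrix at $\vu$ has corank at least $\PN(n')$.

Differentiating the determinant column by column, we see that all partial derivatives of $\Det_n$ of order less than $\PN(n')$ vanish at $\vu$. These points $\vu$ are dense in the hyperplane $u_1=q^st^{-r}u_2$. Together with the symmetry, this shows that
\[
(u_i-q^st^{-r}u_j)^{\PN(n-rs)}\ \text{ divides }\ \Det_n\qquad(i\ne j,\ rs\le n).
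\]

\medskip
\noindent{\bf The quotient.}
Since $n<\beta$, the integers $r\beta-s$ with $rs\le n$ are positive and distinct. The linear forms above are therefore pairwise non-proportional, and $\Pi_n$ divides $\Det_n$. The quotient is symmetric and homogeneous. The leading term of $\Pi_n$ is $\prod_{k=1}^{N-1}(u_1\cdots u_k)^{2\ell_n}$, so by Lemma \ref{lem:leading} the leading term of the quotient is $C_n(u_1\cdots u_N)^{2\ell_n}$.

Any other monomial of the same degree has an exponent greater than $2\ell_n$. If one occurred in the quotient, then by symmetry so would one with this exponent on $u_1$, and that monomial would exceed the leading one. Hence the quotient equals $C_n(u_1\cdots u_N)^{2\ell_n}$. This proves \eqref{eq:goal}, and with it Theorem \ref{thm:kac}.\qed

\begin{rem}
The order of the blocks $X^{(1)},\dots,X^{(N)}$ in Definition \ref{df:PBW} enters only in Lemma \ref{lem:leading}, whose proof works for any fixed order. So \eqref{eq:kac} also holds for the vectors $\ket{X'_{\vl}}$ and $\bra{X'_{\vl}}$ with the blocks reversed, which are used in \cite{O1} to normalize the generalized Macdonald functions.
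\end{rem}

\end{document}
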